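# Classicality for Hilbert modular forms, one embedding at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a totally real field. Jiang proved that a Hecke eigensystem in the completed cohomology of Hilbert modular varieties is classical when its Galois representation is absolutely irreducible and de Rham of regular weights. We give a short proof, valid for all $p$, all $F$ and all regular weights. We first move the eigensystem to a definite quaternion algebra, by evaluating eigenforms modulo $p^n$ near supersingular points. We then make it locally algebraic at one embedding of $F$ at a time, using Shimura curves with $p$-adic uniformization. The proof needs no plectic Galois action, Igusa stacks or analytic stacks.

## 1. Introduction

### 1.1. Classicality

Let $F$ be a totally real field of degree $d$, let $p$ be a prime, and let $L/\mathbb Q_p$ be a large finite extension. Emerton's approach [Eme11] to the Fontaine–Mazur conjecture first finds a Galois representation in completed cohomology, and then shows that the de Rham condition makes it classical. This paper concerns the second step.

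Let $\tilde H^d(K^p,L)$ be the completed cohomology [Eme06] of the Shimura varieties of $\mathrm{Res}_{F/\mathbb Q}\mathrm{GL}_2$ of tame level $K^p$. Let $S$ be a finite set of places containing $p$, $\infty$ and the primes ramified in $F$ or $K^p$. Let $\mathbb T^S$ be the spherical Hecke algebra away from $S$.

**Theorem 1.1.** *Let $\rho:\mathrm{Gal}_{F,S}\to\mathrm{GL}_2(L)$ be continuous. Define $\chi:\mathbb T^S\to L$ by $\chi(T_{\mathfrak l})=\operatorname{tr}\rho(\mathrm{Fr}_{\mathfrak l})$ and $\chi(S_{\mathfrak l})=\mathrm{Nm}(\mathfrak l)^{-1}\det\rho(\mathrm{Fr}_{\mathfrak l})$. Suppose that*

1. *$\tilde H^d(K^p,L)[\chi]\ne0$;*
2. *$\rho$ is absolutely irreducible;*
3. *$\rho$ is de Rham above $p$, with distinct Hodge–Tate weights at every embedding.*

*Then $\chi$ is the eigensystem of a Hilbert modular eigenform $f$, and $\rho\cong\rho_f$.*

For $F=\mathbb Q$ this is due to Emerton in generic cases and to Pan [Pan26] in general. Qiu–Su [QS25] and Matsumoto [Mat25] obtained partial generalizations. Jiang proved Theorem 1.1 for parallel weights in [Jia26a], and then for all regular weights in [Jia26b]. Both proofs use the plectic action of [JP26], a comparison of Igusa stacks, and a locally analytic Jacquet–Langlands transfer formulated with analytic stacks. We use no result of these three papers.

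We deduce Theorem 1.1 from a statement that does not assume the existence of an eigenvector. Call $F$ *$p$-even* if $[F_{\mathfrak p}:\mathbb Q_p]$ is even for all $\mathfrak p\mid p$. Then $B=B_{p,\infty}\otimes_{\mathbb Q}F$ is definite and split at all finite places. Let $\mathbb T$ be the completed Hecke algebra of the compact space
$$Y=B^\times\mathbb A_{F,f}^\times\backslash\mathrm{GL}_2(\mathbb A_{F,f})/K^p .$$
Every character $\chi$ of $\mathbb T$ has a semisimple Galois representation $\rho_\chi$.

**Theorem 1.2.** *Let $F$ be $p$-even and let $\chi:\mathbb T\to\mathcal O_L$ be a character. Suppose that $\rho_\chi\cong\rho_0\otimes\eta$, where $\eta$ is a continuous character of $\mathrm{Gal}_{F,S}$ and $\rho_0$ satisfies (2) and (3). Then $\rho_0$ is attached to a Hilbert modular eigenform.*

### 1.2. Strategy

**1.2.1. Leaving the Hilbert modular variety.** By a theorem of Scholze, the character in Theorem 1.1 is continuous on a Hecke algebra of classical cusp forms. After a base change and a twist, it gives a character of $\mathbb T$. We show that this character has an eigenvector in $C(Y,L)$. Duality with $q$-expansions provides an eigenform modulo $p^n$ for every $n$, and we restrict it to the formal neighbourhood of a supersingular Hecke orbit. Evaluation at supersingular points goes back to Serre [Ser96], and was developed in [Ghi04, How22].

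**1.2.2. The Fontaine operator.** For a set $J$ of embeddings of $F$, let $W_J$ be the derived $\chi$-eigenspace of the locally analytic functions on $Y$ that are algebraic in the directions $J$. We show that if $W_{J\cup\{\tau\}}$ is acyclic, then so is $W_J$. For this we use the Shimura curve ramified at the place of $\tau$. It has no ordinary locus, and its cohomology contains $\rho_\chi$ itself rather than a tensor induction. Pan's formula $\mathsf d\bar{\mathsf d}$ for the Fontaine operator [Pan26], used in the top cohomological degree only, shows that the sheaf attached to $W_J$ on the Gross–Hopkins period line vanishes.

Treating the embeddings separately is suggested by a conjecture of Ding and Qiu–Su, see [QS25, §1.1]. The theorem of [QS25] assumes algebraicity at all embeddings but one. Li–Su–Wu [LSW26] combined Pan's method with $p$-adic uniformization over $\mathbb Q$. Deriving Pan's formula from the Capelli identity is due to Jiang [Jia26b], who credits Le Bras with the underlying idea.

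**1.2.3. Returning to $\mathrm{GL}_2$.** It remains to recover $W_J$ from its sheaf. This is a non-vanishing statement for a form of Scholze's functor [Sch18]. It reduces to an elementary lemma: on a nonzero complex of locally analytic representations, the tautological nilpotent element of $\mathfrak{sl}_2$ cannot be invertible over the whole Drinfeld half plane.

### 1.3. Organization of the paper

Section 2 constructs the eigenvector. Section 3 describes locally analytic functions on the Lubin–Tate tower. Section 4 proves the inductive step, and Section 5 deduces the theorems. Appendix A contains the passage from completed cohomology to $\mathbb T$.

### 1.4. Notation

We write $C=\mathbb C_p\supset L$, $\Sigma=\mathrm{Hom}(F,L)$, $\varepsilon$ for the cyclotomic character and $\mathrm{Fr}$ for geometric Frobenius. The field $k\subset C$ is a finite extension of the completed maximal unramified extension $\breve L$. We enlarge $L$ and $k$ freely. Each $\tau\in\Sigma$ gives a map $\mathrm{Gal}_k\to\mathrm{Gal}_F$.

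Put $G=\mathrm{SL}_2(F\otimes\mathbb Q_p)$, with Lie algebra $\bigoplus_\sigma\mathfrak g_\sigma$ over $L$. The Casimir element $\Delta_\sigma$ of $\mathfrak g_\sigma$ is normalized to act on $\mathrm{Sym}^m$ by $m(m+2)$.

We freely use the classical Jacquet–Langlands correspondence, solvable base change, and the Galois representations of Hilbert modular forms together with their Hodge–Tate weights [Tay89, Ski09].

## 2. Eigenvectors on a definite quaternion algebra

In Sections 2–4 we are in the setting of Theorem 1.2, and $\rho=\rho_\chi$. This section constructs an eigenvector and determines the action of the Casimir elements.

### 2.1. Set-up

The algebra $\mathbb T$ is the inverse limit over $K_p$ of the $\mathcal O_L$-algebras generated by the $T_{\mathfrak l}$, $\mathfrak l\notin S$, acting on functions on $Y/K_p$. It is a finite product of complete noetherian local rings. It carries a continuous two-dimensional determinant of $\mathrm{Gal}_{F,S}$, with trace $T$ satisfying $T(\mathrm{Fr}_{\mathfrak l})=T_{\mathfrak l}$ and with determinant character $\varepsilon^{-1}$ [Che14].

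Since $F$ is totally real, $\det\rho_0$ is a power of $\varepsilon$ up to a finite character. So $\eta=\varepsilon^{w/2}$ on an open subgroup, for some $w\in\mathbb Z$. A basis of $D_{\mathrm{dR}}(\rho_0)$ adapted to the filtration now gives, for each $\tau$, an integer $m_\tau\ge0$ with $m_\tau\equiv w \pmod 2$ and a basis $v_1,v_2$ of $\rho\otimes_LB_{\mathrm{dR}}^+$ such that
$$gv_1=\varepsilon(g)^{m_\tau/2}v_1,\qquad gv_2=\varepsilon(g)^{-m_\tau/2-1}v_2\qquad(g\in\mathrm{Gal}_k).\tag{2.1}$$

There is a prime $\mathfrak l_0\notin S$ such that $T_0=T_{\mathfrak l_0}^2-(\mathrm{Nm}\,\mathfrak l_0+1)^2$ satisfies $\chi(T_0)\neq0$. Otherwise the semisimple representation $\operatorname{ad}\rho$ would have trace $2+\varepsilon+\varepsilon^{-1}$, contrary to Schur's lemma.

Choose generators $h_1,\dots,h_r$ of $\ker\chi$ of the form $T_{\mathfrak l}-\chi(T_{\mathfrak l})$, with $\mathfrak l_0$ among the primes used. We write $\mathrm{Kos}(-)$ for their cohomological Koszul complex.

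### 2.2. Existence of an eigenvector

**Proposition 2.1.** *After shrinking $K^p$ at places in $S$, we have $C(Y,L)[\chi]\neq0$.*

Consider triples $(A,\lambda,\alpha)$ up to prime-to-$p$ isogeny. Here $A$ is an abelian scheme with $\mathcal O_F$-action whose Lie algebra is locally free of rank one over $\mathcal O_F\otimes\mathcal O$, $\lambda$ is an $\mathcal O_F$-linear prime-to-$p$ polarization, and $\alpha$ is a prime-to-$p$ level structure. Let $\omega$ be the determinant of the Hodge bundle. A *form* of weight $\kappa$ is a section of $\omega^\kappa$ independent of $\lambda$. We use two standard facts [Rap78, DP94, Kat78].

- **(H1)** At small level, the moduli space over $\mathcal O_{\breve L}$ is a disjoint union of smooth schemes of finite type, with irreducible and generically ordinary special fibres. Up to rescaling $\lambda$ there are finitely many components, and $\mathrm{GL}_2(\mathbb A^p_{F,f})$ permutes them transitively in the tower.
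- **(H2)** A classical cusp form $f$ of parallel weight $2$ and level $K_0(\mathfrak np^s)$ gives a form on the ordinary locus, through the canonical subgroup. This form is integral and vanishes modulo an ideal $I\subset\mathcal O_L$ if and only if all Fourier coefficients $a(\mathfrak a,f)$ lie in $I$. The Hecke actions agree up to a twist by a power of $|\det|$.

*Proof.* Fix $n\geq1$.

*Step 1.* The element $T_0$ annihilates the one-dimensional automorphic representations occurring on $Y$. As $\chi(T_0)\neq0$, the character $\chi$ factors through the cuspidal quotient of $\mathbb T$. So $\chi\bmod p^n$ factors through the Hecke algebra $\mathbb T'$ of finitely many newforms of parallel weight $2$ and trivial character.

Let $f_i$ be these newforms with all coefficients not prime to $S$ deleted. They have a common tame level $K_0(\mathfrak n)$ independent of $n$, and we shrink $K^p$ to lie in it.

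Lift $\chi\bmod p^n$ to an $\mathcal O_L$-linear map $\mu:\mathbb T'\to\mathcal O_L$. Write $\mu$ as a linear combination of the characters of the $f_i$, and let $f$ be the same combination of the $f_i$. Then $a(\mathfrak a,f)=\mu(T_{\mathfrak a})$ and $a(\mathfrak a,T_{\mathfrak l}f)=\mu(T_{\mathfrak l}T_{\mathfrak a})$ for $\mathfrak a$ prime to $S$, and all other coefficients vanish. By (H2), $f$ is integral on the ordinary locus, nonzero modulo a uniformizer $\varpi$, and a $\chi$-eigenform modulo $p^n$.

*Step 2.* The $p^{n-1}$-th power of the Hasse invariant lifts canonically modulo $p^n$. The lift is a non-zero-divisor and is invariant under $\mathrm{GL}_2(\mathbb A^p_{F,f})$. Multiplying $f$ by a high power of it, we get an eigenform $f'$ modulo $p^n$ on the whole moduli space, of some weight $\kappa$ and with the same eigenvalues.

*Step 3.* Let $A_0=E_0\otimes\mathcal O_F$, with $E_0/\bar{\mathbb F}_p$ a supersingular elliptic curve. Fix $\lambda_0$ and a full level structure $\alpha_0$. The ring $\mathcal O_B=\mathrm{End}_{\mathcal O_F}(A_0)$ is an order in $B$. By Serre–Tate theory, $H=(\mathcal O_B\otimes\mathbb Z_p)^\times$ acts on the deformation ring $(R,\mathfrak m)$ of $A_0$ and on $\omega_R$. Its action on $N=\omega_R^\kappa/(p^n,\mathfrak m^j)$ is smooth.

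For $g\in\mathrm{GL}_2(\mathbb A^p_{F,f})$ put $\phi(g)=f'(A^{\mathrm{univ}},\lambda_0,\alpha_0g)\in N$. Since $f'$ respects prime-to-$p$ isogenies and ignores $\lambda$, we have $\phi(bg)=b\phi(g)$ for $b\in B^\times\cap H$. By weak approximation, the formula
$$\Phi(bug)=u^{-1}\phi(g)\qquad(b\in B^\times,\ u\in H)$$
defines a locally constant function on $B^\times\backslash\mathrm{GL}_2(\mathbb A_{F,f})/K^p$, with the same eigenvalues as $f'$.

By (H1), up to rescaling $\lambda$, some $(A_0,\lambda_0,\alpha_0g)$ lies on a component where $f'\bmod\varpi$ is nonzero. So for large $j$ some value of $\Phi$ has annihilator exactly $p^n\mathcal O_L$. The ring $\mathcal O_L/p^n$ is self-injective, so some linear map $N\to\mathcal O_L/p^n$ sends this value to $1$.

Compose $\Phi$ with this map, and remove the twist in (H2) by multiplying by a power of $\varepsilon\circ\det$. The result is fixed by all $S_{\mathfrak l}$, hence by the centre. Lifting it, we get $\Phi_n\in C(Y,\mathcal O_L)$ with $\|\Phi_n\|=1$ and $\|h_i\Phi_n\|\le|p|^n$ for all $i$.

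*Step 4.* The map $(h_i):C(Y,L)\to C(Y,L)^r$ is a morphism of admissible Banach representations, so it has closed image [ST02]. If it were injective, it would be bounded below. This contradicts Step 3. ∎

### 2.3. Infinitesimal character

For $J\subset\Sigma$ put $\mathfrak g_J=\bigoplus_{\sigma\in J}\mathfrak g_\sigma$ and $V_J=\bigotimes_{\sigma\in J}\mathrm{Sym}^{m_\sigma}$. Write $N^J$ for the $V_J$-isotypic part of a $\mathfrak g_J$-module $N$. Define
$$W_J=\mathrm{Kos}\big(C^{\mathrm{la}}(Y,L)^J\big),\qquad\Delta'_\tau=\Delta_\tau-m_\tau(m_\tau+2).$$
The next proof is the density argument of Dospinescu–Paškūnas–Schraen [DPS], combined with an observation of Pan [Pan20].

**Proposition 2.2.** *The operator $\Delta'_\tau$ kills the cohomology of $W_J$.*

*Proof.* Let $K_n$ be a small principal congruence subgroup of $\mathrm{PGL}_2(F\otimes\mathbb Q_p)$. Let $\Pi_n$ be the Banach space of functions on $Y$ that are analytic on $K_n$-orbits. Its unit ball $\Pi_n^\circ$ consists of the equivariant maps $Y\to C^{\mathrm{an}}(K_n)^\circ$. An open subgroup acts trivially on $C^{\mathrm{an}}(K_n)^\circ/p$, so $\mathbb T$ acts on $\Pi_n^\circ/p$ through a finite quotient. Hence both the action on $\Pi_n$ and $\chi$ extend to the affinoid algebra $R=\mathbb T\langle\mathfrak r^j/p\rangle[1/p]$, where $\mathfrak r$ is the radical and $j$ is large.

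The Cayley–Hamilton quotient $\mathcal E$ of $\mathbb T[[\mathrm{Gal}_{F,S}]]$ is finite over $\mathbb T$ [WE18, Proposition 3.6]. Sen [Sen93] attaches an operator to any continuous homomorphism from a $p$-adic Galois group to the units of a Banach algebra. It is functorial, and for matrix algebras it is the usual Sen operator. For the embedding $\tau$ we obtain $\Theta\in C\hat\otimes_L(\mathcal E\otimes_{\mathbb T}R)$. Put
$$\delta=2T(\Theta^2)-T(\Theta)^2-1\in C\hat\otimes_LR .$$

At a point whose $\tau$-Sen weights differ by $m+1$, the value of $\delta$ is $m(m+2)$. So $\delta=\Delta_\tau$ on classical eigenforms. These span the locally polynomial functions, which are dense in $\Pi_n$. Thus $\delta=\Delta_\tau$ on $C\hat\otimes\Pi_n$.

After applying a continuous linear retraction $C\to L$, we may take $\delta\in R$. Then $\Delta'_\tau$ acts as $\delta-\chi(\delta)\in\sum h_iR$, so it is null-homotopic on $\mathrm{Kos}(\Pi_n^J)$. Now take the union over $n$. ∎

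## 3. The Lubin–Tate tower and the Fontaine operator

Fix $\tau\in\Sigma$, with place $\mathfrak p$, and put $m=m_\tau$. We show that the entries of the period matrices are coordinates for locally analytic functions on the tower. The Fontaine operator is then computed in these coordinates.

### 3.1. Locally analytic vectors

An *LB complex* is the colimit of a sequence of complexes of Banach spaces over a discretely valued field. Completed tensor products are formed termwise, and $\hat\otimes_{\bar k}$ is the colimit of $\hat\otimes_{k'}$ over finite $k'/k$.

**Lemma 3.1.** *An acyclic LB complex stays acyclic after completed tensor product with an LB space.*

*Proof.* Write the complex as $\varinjlim N_n$, and let $Z$ be the space of cocycles in $N_n^i$. By Baire's theorem and the open mapping theorem, the projection $N^{i-1}_{n'}\times_{N^i_{n'}}Z\to Z$ is onto for some $n'$. It has a bounded linear section, as Banach spaces are orthonormalizable. For the same reason, the cocycles in $N_n^i\hat\otimes N'$ are $Z\hat\otimes N'$ for any Banach space $N'$. The section shows that they become coboundaries. ∎

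For a compact $p$-adic Lie group $K$, let $\mathrm{La}_K(N)$ be the complex of continuous $K$-cochains of $N\hat\otimes C^{\mathrm{la}}(K)$. Define $\mathrm{La}_{\mathrm{Gal}}$ in the same way, using functions on $\mathrm{Gal}_k$ that are locally given by power series in $\log\varepsilon$. Their $H^0$ is the space of locally analytic vectors. These functors do not change when the group is shrunk, and they preserve quasi-isomorphisms by Lemma 3.1. We use two facts.

- **(L1)** If $\Pi$ is an admissible Banach representation, then $\mathrm{La}_K(\Pi)\simeq\Pi^{\mathrm{la}}$, which is admissible and dense in $\Pi$. Admissible locally analytic representations form an abelian category whose morphisms are strict ([ST03], [Pan22, §2.2]).
- **(L2)** If $N$ is an LB space over $k$ with a locally analytic action of $\mathrm{Gal}_k$, then $\mathrm{La}_{\mathrm{Gal}}(C\hat\otimes_kN)\simeq\bar k\otimes_kN$. This is the standard consequence of Tate's normalized traces [Tat67, BC16, RC26].

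On locally analytic vectors for $\mathrm{Gal}_k$, we write $\mathsf E$ for twice the derivative with respect to $\log\varepsilon$.

### 3.2. The tower

Let $D$ be the quaternion division algebra over $F_{\mathfrak p}$. Write $G=\mathrm{SL}_2(F_{\mathfrak p})\times G'$ and $\check G=D^1\times G'$. Objects attached to $\check G$ carry a check.

Let $\mathcal M^0$ be a fibre of the determinant map on the infinite level Lubin–Tate space of height two for $F_{\mathfrak p}$, taken over $C$ via $\tau$. Put $\mathcal M=\mathcal M^0\times G'$. The group $\mathrm{Gal}_k$ moves the fibres through the Lubin–Tate character. We twist its action by a central square root of this character so that it preserves $\mathcal M$. The following facts are in [SW13, §§6–7].

- **(M1)** The space $\mathcal M$ is perfectoid, with commuting actions of $G$, $\check G$ and $\mathrm{Gal}_k$. The period maps $y:\mathcal M\to\mathbb P^1$ and $z:\mathcal M\to\Omega=\mathbb P^1\setminus\mathbb P^1(F_{\mathfrak p})$ are pro-étale torsors under $G$ and $\check G$ respectively. The quotients by open compact subgroups are smooth curves defined over $k$, and $\mathcal M\sim\varprojlim\mathcal M/K$ and $\mathcal M\sim\varprojlim\mathcal M/\check K$.
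- **(M2)** Comparing the Tate module with the Dieudonné module gives matrices $P_\sigma\in M_2(\mathbb B^+_{\mathrm{dR}}(\mathcal M))$ with $(g,\check g)P_\sigma=\sigma(g)^{-1}P_\sigma\,\sigma(\check g)$. Their determinants are constant, and are units except for $\det P_\tau$, which is a uniformizer. The matrix $P_\tau=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ has rank one modulo $t$, and $y=b/a$, $z=c/a$ modulo $t$.

For $\sigma$ not above $\mathfrak p$, the matrix $P_\sigma$ is just the $\sigma$-component of the coordinate on $G'$. We rescale so that $\det P_\tau=t$ and $\det P_\sigma=1$ for $\sigma\ne\tau$. The group $\mathrm{Gal}_k$ acts on each matrix by scalars, which the determinants now determine. So it multiplies $P_\tau$ by $\varepsilon^{1/2}$ and fixes the other $P_\sigma$.

A *toric chart* is a map to the unit circle composed of rational embeddings and finite étale maps. Call an affinoid perfectoid $\tilde U\subset\mathcal M$ *small* if it satisfies the following condition and its analogue for $(\check K,z)$:

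> For small $K$, the quotient $\tilde U/K$ is an affinoid on which a Möbius transform of $y$ is a toric chart, and $\bigcup_K\mathcal O(\tilde U/K)$ is dense in $\mathcal O(\tilde U)$.

By (M1), small opens form a basis, stable under passing to rational subsets. On a small open we change bases so that $y,z\neq\infty$. Then $a$ is a unit.

Let $\mathbf H=\mathbb G_a^2\times\prod_{\sigma\ne\tau}\mathrm{SL}_2$, and let $\mathbb H_n$ be its rigid subgroup of elements congruent to $1$ modulo $p^n$. Consider the map
$$x=(a,z,(P_\sigma)_{\sigma\neq\tau})\bmod t:\ \tilde U\to\mathbf H .$$
Choose open normal subgroups $K_n\subset K$ decreasing to $1$, and maps $x_n:\tilde U/K_n\to\mathbf H$ defined over $\bar k$, with $x\in x_n\mathbb H_n$. Put
$$Z_n=\{(u,h)\in\tilde U/K_n\times\mathbf H: h\in x_n(u)\mathbb H_n\}.$$
This is a relative polydisc over $\tilde U/K_n$, defined over a finite extension of $k$. The map $(y,h):Z_n\to\mathbb P^1\times\mathbf H$ is étale. Define
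$$\mathcal A(\tilde U)=\varinjlim_n\mathcal O(Z_n),$$
with coefficients in $\bar k$.

**Proposition 3.2.** *We have $\mathrm{La}_{\mathrm{Gal}}\mathrm{La}_K\,\mathcal O(\tilde U)\simeq\mathcal A(\tilde U)\simeq\mathrm{La}_{\mathrm{Gal}}\mathrm{La}_{\check K}\,\mathcal O(\tilde U)$.*

Results of this kind are due to Pan [Pan22, Pan26] and Dospinescu–Rodríguez Camargo [DRC24], building on [BC16, RC26]. The period matrix allows a direct proof.

*Proof.* Change bases so that $y$ is the toric chart. Let $\mathcal R$ be the completion of $\mathcal O(\tilde U)[y^{1/p^\infty}]$, with Galois group $\gamma^{\mathbb Z_p}$. Put $\ell=(b/a-[y^\flat])/t$ and
$$Q_\tau=P_\tau\begin{pmatrix}1&[y^\flat]\\0&t\end{pmatrix}^{-1}=\begin{pmatrix}a&0\\c&a^{-1}\end{pmatrix}\begin{pmatrix}1&\ell\\0&1\end{pmatrix}.$$
Reduce modulo $t$. Then $\gamma\ell=\ell-y$, and $Q=(Q_\tau,(P_\sigma)_{\sigma\neq\tau})\in\mathrm{SL}_2^\Sigma(\mathcal R)$ satisfies $g(Q)=g^{-1}Q$ for $g\in K$.

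*Step 1.* Let $\mathbb K_n\subset\mathrm{SL}_2^\Sigma$ be the rigid congruence subgroup of level $p^n$. After shrinking $K_n$, we can choose $Q_n\in\mathrm{SL}_2^\Sigma(\mathcal R^{K_n})$ with $QQ_n^{-1}\in\mathbb K_n$. Left translation by $QQ_n^{-1}$ is an automorphism of $\mathcal O(\mathbb K_n)\hat\otimes\mathcal R$. It turns the action of $K_n$ on the second factor into the diagonal action.

Since $\mathcal R^{K_n}$ is perfectoid, the first action has no higher cohomology, by almost purity. So
$$\mathrm{La}_K(\mathcal R)=\varinjlim_nR\Gamma(K_n,\mathcal O(\mathbb K_n)\hat\otimes\mathcal R)$$
lies in degree $0$. It consists of the analytic functions of $QQ_n^{-1}$ with coefficients in $\mathcal R^{K_n}$, for varying $n$.

*Step 2.* Use $(x,\ell)$ as coordinates for $Q$, and approximate $\ell$ modulo $p^n$ by a function $\ell_n$ of finite level. By Step 1 and the standard basis of the toric tower [Sch13, §4], $\mathrm{La}_K(\mathcal R)$ is the colimit of the spaces
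$$\widehat\bigoplus_{\alpha\in\mathbb Z[1/p]\cap[0,p^{-j})}y^\alpha N_{n,j},\qquad N_{n,j}=\mathcal O(Z_{n,C})[y^{1/p^j}]\big\langle p^{-n}(\ell-\ell_n)\big\rangle,$$
where $j$ is any sufficiently large integer.

The element $\gamma^{p^j}$ acts on $N_{n,j}$ by $\exp(-p^jy\,\partial_\ell)$, which is close to $1$. For $\alpha\neq0$ it multiplies $y^\alpha$ by a nontrivial $p$-power root of unity. So $\gamma^{p^j}-1$ is invertible on the sum over $\alpha\ne0$, and on $N_{n,j}$ it is $\partial_\ell$ times an automorphism.

Every function has a primitive in $\ell$ on a smaller disc. Therefore $R\Gamma(\gamma^{\mathbb Z_p},\mathrm{La}_K\mathcal R)\simeq\varinjlim\mathcal O(Z_{n,C})$. As $\tilde U$ is perfectoid, $R\Gamma(\gamma^{\mathbb Z_p},\mathcal R)\simeq\mathcal O(\tilde U)$. We conclude that $\mathrm{La}_K\mathcal O(\tilde U)\simeq\varinjlim\mathcal O(Z_{n,C})$.

*Step 3.* An open subgroup of $\mathrm{Gal}_k$ acts on the model of $Z_n$ by scaling $a$ by $\varepsilon^{1/2}$. So (L2) gives the first isomorphism.

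By (M2), an open subgroup of $\check G$ acts continuously on the affinoid $Z_n$. A smaller subgroup acts trivially modulo $p^2$ on a ring of definition, so the action is locally analytic. Thus locally analytic vectors for $K$ are locally analytic for $\check K$. Transposing the matrices exchanges the roles of the two groups. This gives the converse and the second isomorphism. ∎

### 3.3. Differential operators

Write $\mathcal A=\mathcal A(\tilde U)$. By étaleness, a continuous $\bar k$-derivation of $\mathcal A$ is determined by its values on $y$, $a$, $z$ and the $P_\sigma$. So $\mathsf E=a\partial_a$, and both Lie algebras act by the vector fields prescribed by (M2). In particular
$$\Delta_\tau=\check\Delta_\tau=\mathsf E(\mathsf E+2)\quad\text{on }\mathcal A.\tag{3.1}$$

Let $\mathcal A_\lambda=\ker(\mathsf E-\lambda)$. Write $P_\tau\bmod t$ as a column $u$ times a row $v$. Elements of $\mathcal A_\lambda$ are homogeneous of degree $\lambda$ in each of $u$ and $v$. Twisting by $y^*\mathcal O(i)$, written $(i)$, adds $i$ to the degree in $v$.

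The $(m+1)$-st derivative is an $\mathrm{SL}_2$-equivariant operator $\mathcal O(m)\to\mathcal O(-m-2)$ on $\mathbb P^1$. Applying it in $v$ and in $u$ gives equivariant operators, independent of the bases,
$$\mathcal A_m\xrightarrow{\bar{\mathsf d}}\mathcal A_m(-2m-2)\xrightarrow{\mathsf d}\mathcal A_{-m-2},\qquad\bar{\mathsf d}(a^m\phi)=a^m\partial_y^{m+1}\phi,\quad\mathsf d(a^m\phi)=a^{-m-2}\partial_z^{m+1}\phi .$$

Fix $J\subset\Sigma\setminus\{\tau\}$. Let $\mathrm{CE}_J(N)$ be $\check V_J$ tensored with the Chevalley–Eilenberg complex of $\check{\mathfrak g}_J$ on $\mathrm{Hom}(\check V_J,N)$.

**Lemma 3.3.**

1. *The isotypic parts $\mathcal A^J$ for $\mathfrak g_J$ and for $\check{\mathfrak g}_J$ coincide, and $\mathrm{CE}_J(\mathcal A)\simeq\mathcal A^J$.*
2. *For $\lambda\in\mathbb Z$, the operator $\mathsf E-\lambda$ is surjective on $\mathcal A^J$.*
3. *The map $\mathsf d:\mathcal A_m^J(-2m-2)\to\mathcal A^J_{-m-2}$ is surjective. Its kernel is $V_{J\cup\{\tau\}}$-isotypic for $\mathfrak g_{J\cup\{\tau\}}$.*

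*Proof.* Each of $\mathfrak g_J$ and $\check{\mathfrak g}_J$ frames the tangent bundle of $Z_n$ along the factor $\mathrm{SL}_2^J$. Multiplication by the matrix $V_J((P_\sigma)_{\sigma\in J})$ identifies either Chevalley–Eilenberg complex with a sum of copies of the relative de Rham complex. In the colimit this is exact in positive degrees, since closed forms have primitives on smaller polydiscs. Both isotypic parts are spanned by the entries of that matrix, with coefficients independent of $(P_\sigma)_{\sigma\in J}$. This proves (1).

The surjectivity in (2) and (3) follows by integrating in $a$ and in $z$. Elements of $\ker\mathsf d$ are homogeneous polynomials of degree $m$ in $a,c$, with coefficients killed by $\mathfrak g_\tau$. ∎

### 3.4. The Fontaine operator

The ring $\mathbb B^+_{\mathrm{dR}}(\tilde U)/t^n$ is filtered by Tate twists of $\mathcal O(\tilde U)$. So $\mathrm{La}_{\mathrm{Gal}}\mathrm{La}_{\check K}$ takes it to a ring $\mathcal B_n$ in degree $0$. The limit $\mathcal B=\varprojlim\mathcal B_n$ has no $t$-torsion, $\mathcal B/t^n=\mathcal B_n$, and $\mathcal B_1=\mathcal A$. By the same filtration, $\mathrm{CE}_J(\mathcal B_n)$ is the $\check V_J$-isotypic part $\mathcal B^J_n$, and $\mathsf E-\lambda$ is surjective on $\mathcal B_n^J$.

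**Proposition 3.4.** *There are unique maps $\Box:\mathcal B_{n+1}\to\mathcal B_n$ with $4t\Box=\mathsf E(\mathsf E+2)-\check\Delta_\tau$. If $f\in\mathcal B_{m+2}$ and $\mathsf Ef=mf$, then*
$$\Box^{m+1}f=(-1)^{m+1}\,\mathsf d\bar{\mathsf d}(f\bmod t).$$

The defining formula shows that $\Box$ commutes with $K$ and $\check{\mathfrak g}_J$, and that $\mathsf E\Box=\Box(\mathsf E-2)$.

*Proof.* The Lie algebra $\mathfrak{gl}_2=\check{\mathfrak g}_\tau\oplus L\mathsf E$ acts on $\mathcal B$ by derivations, and on $P_\tau$ by right multiplication. Invariant vector fields frame the tangent bundle of $\mathrm{GL}_2$. Hence the algebraic differential operators on $\mathrm{GL}_2$ act on $\mathcal B[1/t]$.

Let $\partial$ be one of $\partial_a,\partial_b,\partial_c,\partial_d$. Then $t\partial$ is a combination of elements of $\mathfrak{gl}_2$ with polynomial coefficients. It induces a continuous derivation of $\mathcal A$ that kills all coordinates, and is therefore zero. So $\partial$ preserves $\mathcal B$. Put $\Box=\partial_a\partial_d-\partial_b\partial_c$. The first formula is the Capelli identity.

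Now use the coordinates $a$, $y=b/a$, $z=c/a$, $t$. Lift $f$ to $\mathcal B$ and put $f_0=\sum_j(-t)^j\partial_t^jf/j!$. The map $f\mapsto f_0$ kills $t\mathcal B$ and commutes with $\mathsf E$. So $f=f_0+tf_1$, with $\partial_tf_0=0$ and $(\mathsf E+2-m)f_1\in t^{m+1}\mathcal B$.

From $[\Box,t]=\mathsf E+2$ we get
$$\Box^{m+1}(tf_1)=t\,\Box^{m+1}f_1+(m+1)\Box^m(\mathsf E+2-m)f_1\in t\mathcal B .$$
On $\ker\partial_t$ we have $\Box=-a^{-2}\partial_y\partial_z$. This gives the second formula. ∎

## 4. Adding one embedding

This section proves the inductive step.

**Theorem 4.1.** *Let $\tau\notin J$. If $W_{J\cup\{\tau\}}$ is acyclic, then so is $W_J$.*

Assume throughout that $W_{J\cup\{\tau\}}$ is acyclic. In §4.1 we attach complexes on $\mathbb P^1$ to $W_J$. In §4.2 we compute their cohomology on a Shimura curve, and in §4.3 we show that they vanish. In §4.4 we return to $W_J$.

### 4.1. Set-up

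An open compact $K\subset G$ acts on $Y$ with finitely many orbits and finite stabilizers. For a $K$-module $N$ over $L$, let $\mathrm{Kos}(K,N)$ be the Koszul complex on the space of $K$-equivariant maps $Y\to N$. It is exact in $N$, and $\mathrm{Kos}(K,C^{\mathrm{la}}(K)^J)=W_J$.

**Lemma 4.2.** *If $N$ is a locally analytic LB representation of $K$ that is $V_{J\cup\{\tau\}}$-isotypic, then $\mathrm{Kos}(K,N)$ is acyclic.*

*Proof.* The orbit map embeds $N$ in $I=C^{\mathrm{la}}(K)^{J\cup\{\tau\}}\hat\otimes N$, and evaluation at $1$ splits it topologically. So $I/N$ satisfies the same hypotheses as $N$. By Lemma 3.1, $\mathrm{Kos}(K,I)=W_{J\cup\{\tau\}}\hat\otimes N$ is acyclic. Thus $H^i\mathrm{Kos}(K,N)=H^{i-1}\mathrm{Kos}(K,I/N)$, and we conclude by induction on $i$. ∎

Call an affinoid $U\subset\mathbb P^1$ *good* if $y^{-1}(U)$ contains a small $\tilde U$ that is a torsor over $U$ under some open compact $K\subset G$. Affinoid subsets of good affinoids are good.

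Every point $s\in\mathcal M$ lies in such a $\tilde U$. Indeed, its stabilizer in $G$ is compact. So a small neighbourhood $\tilde V$ of $s$ contains a neighbourhood $\tilde V'$ stable under an open compact $K$ containing that stabilizer. The étale map $\tilde V'/K\to\mathbb P^1$ has trivial residue extension at $s$, so it has a section over some affinoid $U$. The preimage of this section is open and closed in $\tilde V\cap y^{-1}(U)$, hence small.

For good $U$ put
$$\mathcal S^{(n)}(U)=\mathrm{Kos}(K,\mathcal B_n(\tilde U)^J).$$
This does not depend on $\tilde U$, because its terms can be read as $G$-equivariant maps from $Y$ to functions on $y^{-1}(U)$. Put $\mathcal S=\mathcal S^{(1)}$, and let $\mathcal S_\lambda$ be the kernel of $\mathsf E-\lambda$ on $\mathcal S$. Fix a finite cover of $\mathbb P^1$ by good affinoids. Write $\check C(-)$ for the total alternating Čech complex and $H^i(-)$ for its cohomology.

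### 4.2. The Shimura curve

**Proposition 4.3.** *There are $\bar k$-vector spaces $M^i$, almost all zero, such that*
$$H^i(\mathcal S^{(n)})=\big(\bar k[t]/t^n\cdot v_1\oplus\bar k[t]/t^n\cdot v_2\big)\otimes M^i,$$
*compatibly with reduction and multiplication by $t$. The operator $\mathsf E$ acts on the first factor, with $\mathsf Et=2t$, $\mathsf Ev_1=mv_1$ and $\mathsf Ev_2=(-m-2)v_2$. The operator $\check\Delta_\tau$ acts by $m(m+2)$.*

*Proof.* Take the quaternion algebra ramified exactly at $\mathfrak p$ and at all infinite places but one. Consider its Shimura curves over $F$ of tame level $K^p$, modulo the centre. Let $X$ be their limit over $C$ via $\tau$, and let $\tilde H^i$ be their completed cohomology with coefficients in $L$. We use the following facts.

- There is an isomorphism $X\cong(\mathcal M\times Y)/G$, equivariant for $\check G$, $\mathrm{Gal}_k$ and the Hecke operators. This is Čerednik–Drinfeld uniformization [Sch18, Theorem 6.1].
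- We have $H^i(X,\mathbb B^+_{\mathrm{dR}}/t^n)=\tilde H^i\hat\otimes_LB^+_{\mathrm{dR}}/t^n$. This is primitive comparison [Sch13, Theorem 5.1], passed to the limit.
- The representation $\tilde H^1$ is admissible, $\tilde H^2=0$, and $T_0$ kills $\tilde H^0$ [Eme06]. The relation $\mathrm{Fr}_{\mathfrak l}^2-T_{\mathfrak l}\mathrm{Fr}_{\mathfrak l}+\mathrm{Nm}\,\mathfrak l=0$ holds on $\tilde H^1$ [Car86, §10].

The part of $X$ over a good $U$ is $(\tilde U\times Y)/K$. This is a finite disjoint union of quotients of $\tilde U$ by finite groups. So the Čech complex $\mathsf X_n$ of $\mathbb B^+_{\mathrm{dR}}/t^n$ computes its cohomology on $X$. Since $\chi(T_0)\ne0$, the complex $\mathrm{Kos}(\tilde H^0)$ is acyclic. Truncation then gives equivariant quasi-isomorphisms of Banach complexes
$$\mathrm{Kos}(\mathsf X_n)\simeq\mathrm{Kos}(\tilde H^1)[-1]\hat\otimes B^+_{\mathrm{dR}}/t^n.$$

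Apply $\mathrm{CE}_J\mathrm{La}_{\check K}$ for a small $\check K$. By (L1) and Lemma 3.1, the right side becomes $\check W\hat\otimes B^+_{\mathrm{dR}}/t^n$, where
$$\check W=\mathrm{CE}_J\mathrm{Kos}(\tilde H^{1,\mathrm{la}})[-1].$$
This is a bounded complex of admissible representations with a continuous action of $\mathrm{Gal}_F$. In particular its cohomology is Hausdorff.

The algebra $\mathbb T$ acts on $\mathsf X_n$ through $C(Y,L)$. So every $T_{\mathfrak l}-\chi(T_{\mathfrak l})$ is equivariantly null-homotopic on $\mathrm{Kos}(\mathsf X_n)$, and kills $H^i(\check W)$. By Chebotarev's theorem, $g^2-\operatorname{tr}\rho(g)\,g+\det\rho(g)$ kills $H^i(\check W)$ for every $g\in\mathrm{Gal}_F$. The quotient of $L[\mathrm{Gal}_F]$ by these elements is $\mathrm{End}_L(\rho)$ [BLR91]. Hence $H^i(\check W)=\rho\otimes M_0^i$, with trivial Galois action on $M_0^i$.

Now apply $\mathrm{La}_{\mathrm{Gal}}$. The left side becomes $\check C(\mathcal S^{(n)})$, by §3.4. By (2.1) and (L2), the right side has the stated cohomology, with $M^i=\bar k\hat\otimes M^i_0$. The operator $\check\Delta_\tau$ acts through $M^i$. Its value is given by (3.1), taking $n=1$. ∎

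### 4.3. Vanishing of the sheaf

Let $\mathcal D_m$ be the sheaf of differential operators on $\mathcal O(m)$ over the scheme $\mathbb P^1_{\bar k}$. We use the Beilinson–Bernstein theorem [BB81]: for $m\geq0$, quasi-coherent $\mathcal D_m$-modules have no higher cohomology, and taking global sections is an equivalence with $\mathfrak{sl}_2$-modules of Casimir eigenvalue $m(m+2)$.

**Proposition 4.4.** *For every good $U$, the operator $\Delta'_\tau$ is a quasi-isomorphism on $\mathcal S(U)$.*

*Proof.* We may assume that $U$ belongs to the cover. By Lemmas 3.3(3) and 4.2,
$$\mathsf d:\mathcal S_m(-2m-2)\to\mathcal S_{-m-2}\quad\text{is a quasi-isomorphism on good affinoids.}\tag{4.1}$$

For each intersection $U'$ in the cover, push $\mathcal S_m(U')$ forward along the affine map $\operatorname{Spec}\mathcal O(U')\to\mathbb P^1_{\bar k}$. The derivation $\partial_y$ makes the result a complex of $\mathcal D_m$-modules. The Čech construction gives a bounded complex $\mathcal F$ of quasi-coherent $\mathcal D_m$-modules with $R\Gamma(\mathcal F(j))=\check C(\mathcal S_m(j))$ for all $j$.

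*Step 1: $\bar{\mathsf d}$ vanishes in top degree.* Suppose that some $M^i$ is nonzero, and let $q-1$ be the largest such $i$. Consider the long exact sequences for the surjections $\mathsf E-\lambda$. They show that $\mathcal S_m$ and $\mathcal S_{-m-2}$ have no cohomology above degree $q$. They also show that the connecting map $\delta:v_1\otimes M^{q-1}\to H^q(\mathcal S_m)$ is bijective.

Let $\xi\in v_1\otimes M^{q-1}\subset H^{q-1}(\mathcal S^{(m+2)})$. By Proposition 4.3,
$$4t\Box\xi=(\mathsf E(\mathsf E+2)-\check\Delta_\tau)\xi=0 .$$
This is where the de Rham condition matters: $v_1$ is an eigenvector modulo $t^{m+2}$. Multiplication by $t$ from $H^{q-1}(\mathcal S^{(m+1)})$ to $H^{q-1}(\mathcal S^{(m+2)})$ is injective, so $\Box\xi=0$.

The map $\Box^{m+1}$ intertwines $\mathsf E-m$ with $\mathsf E+m+2$, so it commutes with connecting maps. Proposition 3.4 gives
$$\mathsf d\bar{\mathsf d}\,\delta(\xi\bmod t)=\pm\,\delta(\Box^{m+1}\xi)=0 .$$
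By (4.1), $\bar{\mathsf d}$ is zero on $H^q(\mathcal S_m)$.

*Step 2: all $M^i$ vanish.* By Beilinson–Bernstein, the top cohomology sheaf of $\mathcal F$ is $\mathcal H=\mathcal H^q(\mathcal F)\ne0$, and $H^0(\mathcal H)=H^q(\mathcal S_m)$. The $(m+1)$-st power of the nilpotent element $\partial_y\in\mathfrak{sl}_2$ factors through $\bar{\mathsf d}$, so it kills $H^0(\mathcal H)$. It generates a two-sided ideal of finite codimension in $U(\mathfrak{sl}_2)$. Therefore $H^0(\mathcal H)$ is a sum of copies of $\mathrm{Sym}^m$, and $\mathcal H$ is a sum of copies of $\mathcal O(m)$. Using (4.1) again,
$$H^{q+1}(\mathcal S_{-m-2})=H^1(\mathcal H(-2m-2))\neq0,$$
because $H^1(\mathcal O(-m-2))\neq0$. This contradicts Step 1. So all $M^i$ vanish, hence $H^*(\mathcal S_m)=0$, and hence $\mathcal F\simeq0$.

*Step 3: localization.* The equation of the diagonal in $\mathbb P^1\times U$ gives an injection
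$$\check C(\mathcal S_m(-1))\hat\otimes\mathcal O(U)\to\check C(\mathcal S_m)\hat\otimes\mathcal O(U).$$
By the description of $\mathcal A$ through the $Z_n$, its cokernel is the Čech complex of $\mathcal S_m$ for the induced cover of $U$. That cover contains $U$, so the cokernel is quasi-isomorphic to $\mathcal S_m(U)$.

Both displayed complexes are acyclic, by Step 2 and Lemma 3.1. So $\mathcal S_m(U)$ is acyclic, and by (4.1) so is $\mathcal S_{-m-2}(U)$. Thus both factors of $\Delta_\tau'=(\mathsf E-m)(\mathsf E+m+2)$ are quasi-isomorphisms on $\mathcal S(U)$. ∎

### 4.4. Proof of Theorem 4.1

We now use the other projective line, the flag variety of $\mathfrak g_\tau$, which contains $\Omega$. Let $e(z)\in H^0(\mathbb P^1,\mathfrak g_\tau\otimes\mathcal O(2))$ be the tautological nilpotent element. Let $W$ be the cone of $\Delta'_\tau$ on $W_J\hat\otimes k$. Define a complex of sheaves
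$$\mathcal K=\operatorname{cone}\big(e(z):W\hat\otimes\mathcal O(-2)\to W\hat\otimes\mathcal O\big).$$

**Lemma 4.5.** *The complex $\mathcal K(Z)$ is acyclic for every affinoid $Z\subset\Omega$.*

*Proof.* Let $\tilde U\to U$ be a $K$-torsor as in §4.1, and let $\tilde U'\subset\tilde U$ be a rational subset. Put $\mathcal A=\mathcal A(\tilde U)$ and $\mathcal A'=\mathcal A(\tilde U')=\varinjlim\mathcal O(Z'_n)$. We claim that the sequence
$$0\to\mathcal A^J\hat\otimes\mathcal A'\xrightarrow{y\otimes1-1\otimes y}\mathcal A^J\hat\otimes\mathcal A'\to C^{\mathrm{la}}(K)^J\hat\otimes\mathcal A'\xrightarrow{e(z)}C^{\mathrm{la}}(K)^J\hat\otimes\mathcal A'\to0$$
is exact. The middle map sends $f\otimes f'$ to $g\mapsto g(f)f'$, and $e(z)$ acts by left translation.

Indeed, the first map cuts out $Z_n\times_UZ_n'$. This is a disjoint union, indexed by $g\in K/K_n$, of polydiscs over $Z'_n$ that shrink to $g(x)$ as $n$ grows. So in the colimit the cokernel consists of the functions on $K$ that are locally power series in $g(x)$. The orbit map $g\mapsto g(x)$ is a submersion $\mathrm{SL}_2^\Sigma\to\mathbf H$, whose fibres are the orbits of the unipotent group generated by $e(z)$. Hence these functions form the kernel of $e(z)$. Integration along the fibres shows that $e(z)$ is surjective.

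The sequence is $K$-equivariant for the action on the first factors. Apply $\mathrm{Kos}(K,-)$ and take the cone of $\Delta'_\tau$. By Proposition 4.4 and Lemma 3.1, the first two terms become acyclic. So $e(z)$ is a quasi-isomorphism on $W\hat\otimes\mathcal A'$.

Now present $\mathcal A'$ from the side of $\check G$, as $\varinjlim\mathcal O(\check Z'_n)$. Each inclusion $\mathcal O(\tilde U'/\check K)\to\mathcal O(\check Z'_n)$ has a bounded $\mathcal O(\tilde U'/\check K)$-linear retraction: restrict to the central section and average over $\check K/\check K_n$. So $e(z)$ is also a quasi-isomorphism on $W\hat\otimes\mathcal O(\tilde U'/\check K)$.

Finally, let $\tilde Z$ be the preimage of $Z$ in $\mathcal M^0\times K'$, for an open compact subgroup $K'\subset G'$. It is quasi-compact, so finitely many $\tilde U$ cover it. For small $\check K$, the finite étale cover $Z'=\tilde Z/\check K$ of $Z$ therefore has a finite cover by rational subsets, all of whose intersections have the form $\tilde U'/\check K$. By Tate's acyclicity theorem, $e(z)$ is a quasi-isomorphism on $W\hat\otimes\mathcal O(Z')$. The trace makes $W\hat\otimes\mathcal O(Z)$ a direct summand. ∎

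**Lemma 4.6.** *The complex $W$ is acyclic.*

*Proof.* Choose the coordinate $z$ so that $\infty\in\Omega(k)$, and put $e=e(\infty)$. Apply Lemma 4.5 to a disc around $\infty$ and reduce modulo $1/z$. This shows that $e$ is a quasi-isomorphism on $W$.

Let $\nabla$ be the diagonal action of $e$ on $\mathcal K$. On the affine line we may normalize so that $\nabla=\partial_z+e$. The cohomology of $\mathcal O(-2)$ and $\mathcal O$ gives a triangle
$$W[-1]\to W\to R\Gamma(\mathbb P^1,\mathcal K).\tag{4.2}$$
On its first two terms $\nabla$ acts as $e$. So $\nabla$ is bijective on $H^*(\mathbb P^1,\mathcal K)$.

The closed discs of a given small radius centred on the compact set $\mathbb P^1(F_{\mathfrak p})$ form a finite disjoint family $\{D_i\}$. Removing the corresponding open discs from $\mathbb P^1$ leaves an affinoid in $\Omega$. By Lemma 4.5 and Mayer–Vietoris,
$$H^*(\mathbb P^1,\mathcal K)=\bigoplus_iH^*(\mathcal K(D_i)).\tag{4.3}$$
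So $\nabla$ is bijective on each summand. Letting the radius shrink, it is a quasi-isomorphism on the stalk $\mathcal K_s$ at each $s\in\mathbb P^1(F_{\mathfrak p})$.

The operator $e$ is bounded on each Banach piece of $W$. Hence $\exp((z-s)e)$ is an automorphism of $W\hat\otimes\mathcal O_s$. It conjugates $\nabla$ to $\partial_z$, and $e(z)$ to the constant $e(s)$. Thus $\mathcal K_s\cong N\hat\otimes\mathcal O_s$, where $N$ is the cone of $e(s)$ on $W$. On this complex $\partial_z$ is surjective with kernel $N$. Since $\partial_z$ is a quasi-isomorphism, $N$ is acyclic, and so is $\mathcal K_s$ by Lemma 3.1.

Every class in $H^*(\mathbb P^1,\mathcal K)$ therefore vanishes near each $s$. By compactness it vanishes on all $D_i$ for some radius, so it is zero by (4.3). Now (4.2) gives $W[-1]\simeq W$. As $W$ is bounded, it is acyclic. ∎

Lemma 4.6 says that $\Delta'_\tau$ is bijective on the cohomology of $W_J$. By Proposition 2.2 it is also zero there. So $W_J$ is acyclic, which proves Theorem 4.1. ∎

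## 5. Application to classicality

*Proof of Theorem 1.2.* By Proposition 2.1 and (L1), $H^0(W_\emptyset)\neq0$. Applying Theorem 4.1 to each embedding in turn, we find that $W_\Sigma$ is not acyclic. The space $C^{\mathrm{la}}(Y,L)^\Sigma$ is a union of finite-dimensional Hecke modules, so it contains a $\chi$-eigenvector $\phi$.

View $\eta$ as an idele class character. Multiply $\phi$ by $\eta^{\pm1}\circ\det$, with the sign that gives the eigenvalues of $\rho_0$. Since $m_\sigma\equiv w\pmod2$, the product is locally algebraic for $\mathrm{GL}_2(F\otimes\mathbb Q_p)$, of type $\bigotimes_\sigma\mathrm{Sym}^{m_\sigma}\otimes\det^{(\pm w-m_\sigma)/2}$. So these eigenvalues belong to an automorphic representation of $B^\times$. It is not one-dimensional, because $\rho_0$ is irreducible. Its Jacquet–Langlands transfer gives the required eigenform. ∎

*Proof of Theorem 1.1.* By Proposition A.1 below and Theorem 1.2, there is a totally real abelian extension $F'/F$ such that $\rho|_{\mathrm{Gal}_{F'}}$ is absolutely irreducible and modular. Modularity of such a representation descends along solvable totally real extensions [BGHT11, §1]. So $\rho\cong\rho_f$ for a newform $f$. By local–global compatibility $f$ is unramified outside $S$, and its weight is determined by the Hodge–Tate weights of $\rho$. Hence $\mathbb T^S$ acts on $f$ through $\chi$. ∎

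## Appendix A. From completed cohomology to the Hecke algebra

**Proposition A.1.** *Let $\rho$ be as in Theorem 1.1. There is a $p$-even totally real abelian extension $F'/F$ such that $\rho|_{\mathrm{Gal}_{F'}}$ is absolutely irreducible and is a twist of $\rho_{\chi'}$, for a character $\chi'$ of the algebra $\mathbb T$ of $F'$ at some tame level.*

We use Scholze's theorem [Sch15, Theorem 4.3.1] for $\mathrm{Res}_{F/\mathbb Q}\mathrm{SL}_2$. Fix a small tame level. Give the Hecke algebra the weakest topology for which it acts continuously on each space of cusp forms of that tame level and of parallel even weight. Then every element of $\tilde H^i_c(\mathbb Z/p^n)$ is killed by an open ideal.

*Proof.* We may enlarge $S$ and assume that $K^p$ is a principal congruence subgroup. Let $\mathbb T^1\subset\mathbb T^S\otimes\mathcal O_L$ be the subalgebra generated by the double cosets of $\mathrm{diag}(\varpi_{\mathfrak l},\varpi_{\mathfrak l}^{-1})$. These are Hecke operators for $\mathrm{SL}_2$, and $\chi$ sends them to
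$$\mathrm{Nm}(\mathfrak l)\operatorname{tr}\operatorname{ad}\rho(\mathrm{Fr}_{\mathfrak l})-\mathrm{Nm}(\mathfrak l)-1 .$$

*Step 1: continuity.* At principal level $M$, each component of the Hilbert modular variety is a quotient by a group $\Gamma\subset\mathrm{GL}_2(F)$. This group contains the group $U_M$ of units congruent to $1$ modulo $M$, and $\det\Gamma\subset U_M$. So passing to $\Gamma\cap\mathrm{SL}_2(F)$ gives a cover of degree dividing $2^d$. Pullback to these covers is $\mathbb T^1$-equivariant, and its kernel is killed by $2^d$. As the level at $p$ varies, the covers lie in finitely many towers for $\mathrm{SL}_2$.

Apply Scholze's theorem, the Hochschild–Serre spectral sequence and Poincaré duality. For each level $K$ and each $n$ we find an open ideal $I\subset\mathbb T^1$ such that $2^dI^{d+1}$ kills $H^d(\mathrm{Sh}_K,\mathcal O_L/p^n)$.

The torsion in $\tilde H^d(K^p,\mathcal O_L)$ is bounded [Eme06], so this group contains a non-torsion $\chi$-eigenvector. Its image with coefficients in $\mathcal O_L/p^n$ comes from finite level, and so is killed by $2^d\chi(I)^{d+1}$ for some open $I$. The annihilators of these images tend to $0$ as $n$ grows. Hence $\chi|_{\mathbb T^1}$ is continuous.

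*Step 2: extending the forms to $\mathrm{GL}_2$.* The cusp forms in question have levels $\Gamma(Np^s)\subset\mathrm{SL}_2(\mathcal O_F)$, with $N$ fixed and prime to $p$. By Chevalley's theorem on congruence subgroups of units [Chev51], there is a multiple $N'$ of $N$, prime to $p$, with $U_{N'}\subset U_{4pN}^2$.

Then every element of $\mathrm{GL}_2(\mathcal O_F)$ congruent to $1$ modulo $N'p^{s+1}$ is a scalar times an element of $\Gamma(Np^s)$. So our forms can be pulled back to one component for $\mathrm{GL}_2$ and extended by zero.

Let $\mathcal P$ be the set of cuspidal representations $\pi$ of parallel even weight and tame level $N'$, with central character trivial at infinity. After enlarging $S$, we see that $\chi|_{\mathbb T^1}$ extends to the closure $A$ of the image of $\mathbb T^1$ in $\prod_{\mathcal P}\bar{\mathbb Z}_p$. By Chebotarev's theorem, $(\operatorname{tr}\operatorname{ad}\rho_\pi(g))_\pi$ lies in $A$ for every $g\in\mathrm{Gal}_{F,S}$, and $\chi$ sends it to $\operatorname{tr}\operatorname{ad}\rho(g)$.

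*Step 3: base change.* The central characters of the $\pi$ factor through the Galois group of one totally real abelian extension of $F$. This group is the product of a finite group and $\mathbb Z_p^e$, for some $e$. Let $F'$ be a $p$-even totally real abelian extension containing the fixed field of $\mathbb Z_p^e$.

Finite order characters of $\mathbb Z_p^e$ have square roots, which are unramified outside $p$. So each base change $\pi_{F'}$ has a twist with trivial central character and uniformly bounded tame conductor. These twists occur on $Y$ over $F'$ for one tame level. They define a continuous map $\mathbb T\to\prod_{\mathcal P}\bar{\mathbb Z}_p$.

Let $\mathbb T^{\mathrm{ad}}\subset\mathbb T$ be the closed subalgebra generated by the elements $\varepsilon(g)T(g)^2$. It maps into $A$, so $\chi$ gives a character of it. The algebra $\mathbb T$ is topologically generated by finitely many $T(g)$, so it is finite over $\mathbb T^{\mathrm{ad}}$. After enlarging $L$, the character extends to a character $\chi'$ of $\mathbb T$.

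By construction $\operatorname{ad}^0\rho_{\chi'}\cong\operatorname{ad}^0\rho|_{\mathrm{Gal}_{F'}}$. Two homomorphisms to $\mathrm{PGL}_2=\mathrm{SO}_3$ that are conjugate under $\mathrm{GL}_3$ are conjugate under $\mathrm O_3=\mathrm{SO}_3\times\{\pm1\}$. So $\rho_{\chi'}$ is a twist of $\rho|_{\mathrm{Gal}_{F'}}$.

*Step 4: irreducibility.* If $\rho|_{\mathrm{Gal}_{F'}}$ were reducible, it would be a sum of two de Rham characters conjugate under $\mathrm{Gal}(F'/F)$. As $F'$ is totally real, both would be finite order twists of the same power of $\varepsilon$. This contradicts (3). ∎
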